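\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\nb}{\bar n}

\begin{document}

\begin{center}
{\Large\textbf{Planck Radiation and Mode Saturation\\ \vskip10pt
in the Photon Gas of Doubly Special Relativity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the photon gas of Chung, Gavrilik and Nazarenko, the energies of
identical photons combine by the $\kappa$-addition of doubly special
relativity (DSR). Its analytical thermodynamics was obtained in the
mean field approximation (MFA), for temperatures $T$ above the Planck
energy $\kappa$. We remove this approximation. The exact pressure is
positive and analytic at all temperatures, so the threshold for the
onset of radiation predicted by MFA is absent. For $T\ll\kappa$ we
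derive the pressure, energy and photon number in closed form, with
relative error $O(T/\kappa)$ uniformly in the fugacity $0<z<1$. Each
is the sum of a Planck term and a term due to saturated modes, which
carry the energy $\kappa$. The result is the same for a whole class of
addition rules. It gives a necessary and sufficient condition for the
Stefan--Boltzmann law, and shows that for $z\to1$ the MFA threshold
marks a transition from Planck radiation to saturation. At fixed
photon number, the excess photons condense into randomly chosen modes
of Planckian frequency, and we find the number of these condensates.
\end{abstract}

\newpage
\section{Introduction}

Doubly special relativity (DSR) adds to the speed of light a second
observer-independent quantity, an energy $\kappa$ of Planck order
\cite{AC,MS}. In the realization of Magueijo and Smolin, the energy
$E$ is related to a linearly transforming variable $\epsilon$ by
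$E=\epsilon/(1+\epsilon/\kappa)$, and therefore stays below $\kappa$.
If $\epsilon$ is additive, as in \cite{JV}, then $E$ composes by a
nonlinear rule. Thermal radiation is a natural test of such a rule,
since bosons can share one mode in unlimited numbers.

The DSR photon gas has been approached in two ways. In the first, the
energy of the gas remains a sum of one-photon energies, and $\kappa$
enters through the dispersion relation, the density of states or a
cutoff \cite{DR,ZSM,FR,Xiong}. The second was opened by Chung,
Gavrilik and Nazarenko \cite{CGN}, who applied the nonlinear rule to
the photons within each mode. The energy of a mode is then bounded,
and the partition function converges only for fugacity $z<1$.

The thermodynamic functions were derived in \cite{CGN} in the mean
field approximation (MFA), assuming $T>\kappa$, and were compared
with numerical sums. The MFA pressure changes sign at a temperature
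$T_{\rm th}(z)$, which was interpreted as a threshold for radiation.
As those authors pointed out, the MFA formulas do not reach the
ordinary black-body regime. They also observed that the exact spectrum
takes the Bose form when $\kappa\to\infty$ at fixed $z<1$. Planck's
law, however, requires $z\to1$, which is just where the partition
function diverges. We know of no later work that treats this model
beyond MFA.

In this paper we estimate the Boltzmann weights for a class of
addition rules containing that of \cite{CGN} (Section 2). In Section 3
we obtain an exact integral form of the partition function, bound the
error of MFA, and derive our main result, the equation of state
(\ref{mainp})--(\ref{mainc}), valid uniformly in $z$. From it follow
the conditions for the usual radiation laws and the true meaning of
the threshold. Condensation at fixed photon number is described there
as well. Section 4 compares the results with related works, and two
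longer derivations are placed in the Appendix.

\section{Addition Rules and One-Mode Energies}

We put $\hbar=c=k_B=1$. The $\kappa$-addition is ordinary addition of
the variable $E/(1-E/\kappa)$. It assigns to $n$ photons of frequency
$\omega=\mu\kappa$, $0<\mu<1$, the energy $\kappa E_n$, where
\begin{equation}\label{MS}
E_n=\frac{n\mu}{1+(n-1)\mu}=\frac{n}{n+a},\qquad a=\frac{1-\mu}{\mu}.
\end{equation}
Following \cite{CGN}, the energies of different modes are added in the
usual way, and the volume $V$ contains
$V\kappa^3\pi^{-2}\mu^2\rmd\mu$ modes in the interval $\rmd\mu$.

\medskip
\textbf{Admissible Spectra.} Most of our results need much less than
(\ref{MS}). We call a spectrum $E_n(\mu)$, continuous in $\mu$,
\emph{admissible} if
\begin{equation}\label{adm}
\frac{t}{1+t}\le E_n\le\min(t,1),\qquad t=n\mu,\quad n=0,1,2,\dots
\end{equation}
The spectrum (\ref{MS}) is admissible. So is $E_n=1-(1-\mu)^n$, which
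comes from the rule $E+E'-EE'/\kappa$ and is the spectrum of an
Arik--Coon oscillator \cite{ArC}; here one uses
$1-t\le(1-\mu)^n\le\rme^{-t}\le1/(1+t)$. A third example is
$E_n=\tanh(n\,\mathrm{artanh}\,\mu)$, which comes from the
velocity-type rule $(E+E')/(1+EE'/\kappa^2)$ and satisfies
$t/(1+t)\le\tanh t\le E_n\le t$.

\medskip
\textbf{Boltzmann Weights.} Let
\[
x=\kappa/T,\qquad y=x\mu=\omega/T,\qquad w_n=\rme^{-xE_n},\qquad
f_j(u)=u^j\rme^{-xu}.
\]
At low temperature, $w_n$ is close to the undeformed weight
$\rme^{-ny}$ plus the constant $\rme^{-x}$. More precisely, for every
admissible spectrum, $x\ge3$, $n\ge1$ and $j=0,1,2$,
\begin{equation}\label{key}
\left|f_j(E_n)-f_j(t)-\rme^{-x}\right|
\le Cx^{-j-1}\rme^{-ny/5}+\frac{x}{t}\,\rme^{-3x/4}.
\end{equation}
Here and below, $C$ and the constants in $O(\cdot)$ are absolute
unless stated otherwise.

To prove (\ref{key}), suppose first that $t\le3$. Then
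$t/4\le E_n\le t$ and $t-E_n\le t^2$, and the mean value theorem gives
\begin{equation}\label{mvt}
|f_j(E_n)-f_j(t)|\le2t^{j+1}(1+xt)\rme^{-xt/4}
\le Cx^{-j-1}\rme^{-ny/5},
\end{equation}
because $xt=ny$. The constant $\rme^{-x}$ is smaller than the last
term of (\ref{key}). Now let $t>3$. Then $E_n\ge3/4$ and
$1-E_n\le1/t$, while $|f_j'|\le x\rme^{-3x/4}$ on $[3/4,1]$. Hence
$|f_j(E_n)-\rme^{-x}|$ is bounded by the last term of (\ref{key}), and
$f_j(t)\le t^{j+1}\rme^{-xt}$ is bounded by the first.

\section{Black-body Radiation beyond the Mean Field}

\textbf{Grand Partition Function.} For $0<z<1$ a single mode has
\begin{equation}\label{Z}
Z=\sum_{n=0}^\infty z^nw_n,
\end{equation}
and $\langle\cdot\rangle$ denotes the average with probabilities
$z^nw_n/Z$. We write the pressure, the energy, the photon number and
the specific heat $(\partial\mathcal E/\partial T)_{z,V}$ as
\[
P=\frac{T\kappa^3}{\pi^2}\,p,\qquad
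\mathcal E=\frac{V\kappa^4}{\pi^2}\,\varepsilon,\qquad
\mathcal N=\frac{V\kappa^3}{\pi^2}\,\rho,\qquad
\mathcal C=\frac{V\kappa^3}{\pi^2}\,c_z,
\]
so that
\begin{equation}\label{defs}
(p,\varepsilon,\rho,c_z)=\int_0^1
\Big(\ln Z,\ \langle E\rangle,\ \langle n\rangle,\
x^2\big[\langle E^2\rangle-\langle E\rangle^2\big]\Big)\mu^2\rmd\mu .
\end{equation}
The Gibbs entropy is then
$V\kappa^3\pi^{-2}(p+x\varepsilon-\rho\ln z)$. Its last term is absent
from the expression used in \cite{CGN}.

The following quantities will appear throughout:
\begin{gather}
\nb=\frac{1}{z^{-1}\rme^{y}-1},\qquad B=1+\nb,\qquad
\delta=1-z,\qquad \ell=-\ln\delta,\nonumber\\
s=\frac{z\,\rme^{-x}}{1-z},\qquad \phi=\frac{s}{1+s}.\label{sphi}
\end{gather}
The upper bound in (\ref{adm}) gives $w_n\ge\rme^{-ny}$ and
$w_n\ge\rme^{-x}$, whence
\begin{equation}\label{low}
Z\ge\max(B,\,1+s)>1 .
\end{equation}
Thus \emph{the exact pressure is positive at all $T>0$ and $0<z<1$}.
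It is at least the pressure of the undeformed Bose gas with the same
$z$ and the cutoff $\omega<\kappa$.

Since $0\le E_n\le1$, the series (\ref{Z}) is holomorphic for
$x\in\mathbb C$, $|z|<1$, and locally bounded uniformly in $\mu$.
Together with (\ref{low}), this makes $\ln Z$ holomorphic and bounded
in a $\mu$-independent neighbourhood of each physical point $(x,z)$.
So $p$ is real analytic, and there is no phase transition at any
$T>0$, $0<z<1$.

For the $\kappa$-addition (\ref{MS}), $Z$ can be written as a single
integral. We use the classical Laplace transform \cite{Feller}
\begin{gather*}
\exp\Big(-\frac{xv}{1+v}\Big)=\rme^{-x}+\int_0^\infty
F_x(Y)\,\rme^{-vY}\rmd Y,\\
F_x(Y)=\rme^{-x-Y}\sqrt{x/Y}\;I_1\big(2\sqrt{xY}\big)
=\rme^{-x-Y}\sum_{k=1}^\infty\frac{x^kY^{k-1}}{k!\,(k-1)!},
\end{gather*}
which is checked by integrating the series term by term. Taking
$v=n/a$ and summing over $n$, we obtain at every temperature
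\begin{equation}\label{exact}
Z=\frac{\rme^{-x}}{1-z}+\int_0^\infty
\frac{F_x(Y)\,\rmd Y}{1-z\,\rme^{-Y/a}} .
\end{equation}
Each mode is therefore a positive mixture of ordinary Bose modes, in
the sense of superstatistics \cite{BC}. The first term, which
corresponds to zero level spacing, is responsible for the pole at
$z=1$.

Formula (\ref{exact}) continues $Z$ to all $z\notin[1,\infty)$. There
$\mathrm{Im}\,Z$ has the sign of $\mathrm{Im}\,z$, and $Z>0$ for real
$z<1$, so the cut plane contains no Lee--Yang zeros. Also, every Bose
component obeys $\langle n(n-1)\rangle=2\langle n\rangle^2$. By
Jensen's inequality the mixture obeys
$\langle n(n-1)\rangle>2\langle n\rangle^2$, that is, the photons are
more strongly bunched than in ordinary thermal light.

\medskip
\textbf{Accuracy of the Mean Field.} Let $\langle\cdot\rangle_0$ be
the average with probabilities $\delta z^n$. Then
$Z=\delta^{-1}\langle\rme^{-xE}\rangle_0$, whereas the partition
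function of \cite{CGN} is
$Z^{\rm MFA}=\delta^{-1}\rme^{-x\langle E\rangle_0}$. Hoeffding's
lemma \cite{BLM} states that a variable $X\in[0,1]$ satisfies
$\ln\langle\rme^{-xX}\rangle\le-x\langle X\rangle+x^2/8$. With
Jensen's inequality it gives
\begin{equation}\label{mfa}
0\le\ln Z-\ln Z^{\rm MFA}\le x^2/8
\end{equation}
for all $z$ and $\mu$. This justifies MFA for $T\gg\kappa$. The MFA
pressure vanishes at
\begin{equation}\label{Tth}
\frac{\kappa}{T_{\rm th}}=\frac{\ell}{3\varepsilon_0(z)},\qquad
\varepsilon_0(z)=\int_0^1\langle E\rangle_0\,\mu^2\rmd\mu .
\end{equation}
But $\langle E\rangle_0\le z<\ell$, so $T_{\rm th}<\kappa$. The change
of sign takes place in a lower bound on $P$, outside the range for
which that bound was proposed as an approximation.

\medskip
\textbf{Equation of State at Low Temperature.} Our main result is the
following, where $\Li_k(z)=\sum_{m\ge1}z^m/m^k$. \emph{For every
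admissible spectrum, all $x\ge3$ and all $0<z<1$,}
\begin{align}
p&=\frac{2\Li_4(z)}{x^3}+\frac13\ln(1+s)
 +O\Big(\frac{z}{x^4}+\frac{\phi}{x^3}\Big),\label{mainp}\\
\varepsilon&=\frac{6\Li_4(z)}{x^4}+\frac{\phi}{3}
 +O\Big(\frac{z}{x^5}+\frac{\phi}{x^3}\Big),\label{maine}\\
\rho&=\frac{2\Li_3(z)}{x^3}+\frac{\phi}{3(1-z)}
 +O\Big(\frac{z}{x^4}+\frac{\phi}{(1-z)x^3}\Big),\label{mainn}\\
c_z&=\frac{24\Li_4(z)}{x^3}+\frac{x^2}{3}\,\phi(1-\phi)
 +O\Big(\frac{z}{x^4}+\frac{\phi}{x}\Big).\label{mainc}
\end{align}
Since $\Li_k(z)\ge z$ and $\ln(1+s)\ge\phi$, the first three formulas
have \emph{relative} error $O(T/\kappa)$, however close $z$ is to $0$
or to $1$. Physically, a fraction $\phi$ of the modes is saturated.
Such a mode has the energy $\kappa$ and holds $1/(1-z)$ photons on
average, whatever its frequency.

We derive these formulas in three steps. Put
$h=h(y)=(1+1/y)\rme^{-y/8}$, and note that $\nb\le zh$ and
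$\nb\le z/y$.

1) For each of the observables $A=1,E,E^2,n$ we define a remainder
$r_A$ by
\begin{equation}\label{split}
\sum_{n=0}^\infty A\,z^nw_n=B\,A_{\rm P}+s\,A_{\rm S}+r_A ,
\end{equation}
with the Planck and saturated values
\[
\begin{array}{c|cccc}
A&1&E&E^2&n\\ \hline
A_{\rm P}&1&\mu\nb&\mu^2\nb(1+2\nb)&\nb\\
A_{\rm S}&1&1&1&1/\delta
\end{array}
\]
The first two terms of (\ref{split}) result from replacing $f_j(E_n)$
by $f_j(t)+\rme^{-x}$ for $n\ge1$. Summing (\ref{key}) with the
factors $z^n$ or $nz^n$, we get
\[
|r_{E^j}|\le\frac{Czh}{x^{j+1}}+\frac{x^2}{y}\rme^{-3x/4}\,\ell,
\qquad
|r_n|\le\frac{Czh}{xy}+\frac{x^2}{y}\rme^{-3x/4}\,\frac z\delta ,
\]
where $j=0$ stands for $A=1$. The last terms diverge as $z\to1$, but
they are controlled by $s$:
\[
\ell\le2zx(1+s),\qquad
\rme^{-x/2}\,\frac z\delta\le\frac12\Big(z+\frac s\delta\Big).
\]
The first inequality follows from $\ell\le2z$ if $z\le1/2$, and from
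$\ell=x+\ln(s/z)\le x+2s$ otherwise. The second is the inequality
between geometric and arithmetic means. As $y\le x$, the remaining
exponentials absorb all powers of $x$ and leave a factor
$\rme^{-y/8}$. Therefore
\begin{equation}\label{rem}
\frac{|r_{E^j}|}{1+s}\le\frac{Czh}{x^{j+1}},\qquad
\frac{|r_n|}{1+s}\le\frac{Ch}{xy}\Big(z+\frac\phi\delta\Big).
\end{equation}

2) Let $A_*=(BA_{\rm P}+sA_{\rm S})/(B+s)$. Then
$\langle A\rangle-A_*=(r_A-r_1A_*)/Z$. Moreover,
\[
0\le A_{\rm P}+\phi A_{\rm S}-A_*
=\frac{sA_{\rm P}+\phi\nb A_{\rm S}}{B+s}
\le\phi\,(A_{\rm P}+\nb A_{\rm S}).
\]
Using $Z\ge1+s$, we arrive at
\begin{equation}\label{ratio}
|\langle A\rangle-A_{\rm P}-\phi A_{\rm S}|\le
\phi\,(A_{\rm P}+\nb A_{\rm S})
+\frac{|r_A|+|r_1|(A_{\rm P}+\phi A_{\rm S})}{1+s}.
\end{equation}
In the same way, $|\ln Z-\ln(B+s)|\le|r_1|/(1+s)$ and
\[
0\le\ln B+\ln(1+s)-\ln(B+s)=\ln\Big(1+\frac{s\nb}{B+s}\Big)\le\phi\nb .
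\]
We insert (\ref{rem}), together with
$(E^j)_{\rm P}\le Czx^{-j}\rme^{-y/8}$ for $j=1,2$. This gives
\begin{align}
\ln Z&=\ln B+\ln(1+s)+O\big(h\,[z/x+\phi]\big),\nonumber\\
\langle E^j\rangle&=(E^j)_{\rm P}+\phi
 +O\big(h\,[zx^{-j-1}+\phi]\big),\qquad j=1,2,\label{modeE}\\
\langle n\rangle&=\nb+\phi/\delta
 +O\big((h+h/y)[z/x+\phi/\delta]\big).\nonumber
\end{align}
Subtracting the square of the case $j=1$ from the case $j=2$, we find
\[
\langle E^2\rangle-\langle E\rangle^2=\mu^2\nb(1+\nb)+\phi(1-\phi)
+O\big((h+h^2)[zx^{-3}+\phi]\big).
\]

3) We integrate with the weight $\mu^2\rmd\mu=x^{-3}y^2\rmd y$. The
functions $h$, $h/y$ and $h^2$ are integrable against $y^2\rmd y$, so
each contributes $O(x^{-3})$. In the Planck terms the range of $y$ can
be extended to infinity at the cost $O(z\rme^{-x/2})$, and the usual
Bose integrals appear. This proves (\ref{mainp})--(\ref{mainc}).

\medskip
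\textbf{Radiation Laws.} By (\ref{modeE}), the spectral energy density
is
\begin{equation}\label{spec}
\frac1V\frac{\rmd\mathcal E}{\rmd\omega}\simeq\frac{\omega^2}{\pi^2}
\left[\frac{\omega}{z^{-1}\rme^{\omega/T}-1}+\kappa\phi\right],
\qquad 0<\omega<\kappa .
\end{equation}
The integral of the absolute error is $O(T/\kappa)$ times the total
energy density, uniformly in $z$.

Let $x\to\infty$, with $z$ allowed to depend on $x$, and let
$\mathcal E_{\rm SB}=\pi^2VT^4/15$ and $N_c=2\zeta(3)VT^3/\pi^2$ be
the ordinary black-body values. Then
\begin{align}
\mathcal E/\mathcal E_{\rm SB}\to1\quad&\Longleftrightarrow\quad
x^4\rme^{-x}\ll1-z\ll1,\label{winE}\\
\mathcal N/N_c\to1\quad&\Longleftrightarrow\quad
x^{3/2}\rme^{-x/2}\ll1-z\ll1,\label{winN}
\end{align}
where $\ll$ means that the ratio tends to zero. Indeed, if $z$ stays
away from $1$ along a subsequence, the saturated terms in
(\ref{maine}), (\ref{mainn}) are exponentially small and the Planck
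terms are too small. If $z\to1$, the Planck terms have the required
values, and the conditions become $x^4\phi\to0$ and
$x^3\phi/\delta\to0$.

Ordinary radiation is thus recovered in a very wide window of
fugacities, although no equilibrium exists at $z=1$ itself. The two
windows differ. For $x^4\rme^{-x}\ll1-z\ll x^{3/2}\rme^{-x/2}$ the
spectrum is Planckian, and yet almost all photons belong to saturated
modes.

The leading correction depends on the addition rule. For (\ref{MS})
and $x^6\rme^{-x}\le1-z\le x^{-2}$, we show in the Appendix that
\begin{equation}\label{SB}
\mathcal E=\frac{\pi^2VT^4}{15}\left[1+32\Big(1-\frac{\zeta(5)}{\zeta(4)}\Big)
\frac T\kappa+O\Big(\frac{T^2}{\kappa^2}\Big)\right].
\end{equation}
The coefficient of $T/\kappa$ is about $1.342$. In particular, the
order of the relative error in (\ref{maine}) cannot be improved.

\medskip
\textbf{Threshold of Saturation.} For $z$ close to $1$ define
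\begin{equation}\label{Tstar}
x_*=\frac{\kappa}{T_*}=\ln\frac{z}{1-z},
\end{equation}
so that $s=\rme^{x_*-x}$. When $z\to1$ with $u=x-x_*$ bounded,
(\ref{maine}) and (\ref{mainc}) become
\[
\varepsilon=\frac{1}{3(1+\rme^{u})}+O(x_*^{-3}),\qquad
c_z=\frac{x_*^2}{12\cosh^2(u/2)}\big[1+O(x_*^{-1})\big].
\]
The energy density rises to $\kappa^4/(3\pi^2)$ over a temperature
interval of relative width $T_*/\kappa$, and the specific heat has a
peak there. At fixed $T/T_*$, (\ref{mainp}) gives
\[
\lim_{z\to1}\frac{p}{x_*}=\frac13\max\Big(0,\,1-\frac{T_*}{T}\Big).
\]
In this limit the smooth crossover turns into a first-order
transition. For fixed $T/T_*<1$, condition (\ref{winE}) holds and the
gas obeys the Stefan--Boltzmann law.

This explains the threshold of \cite{CGN}. For the spectrum (\ref{MS}),
\[
1-\langle E\rangle_0=\delta\sum_{n\ge0}\frac{a\,z^n}{n+a}\le\delta(1+a\ell),
\]
and hence $0\le1-3\varepsilon_0\le\delta(1+\ell/2)$. From (\ref{Tth}),
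\[
\frac{\kappa}{T_{\rm th}}-\frac{\kappa}{T_*}=O(\delta\ell^2)\to0
\qquad(z\to1).
\]
So MFA locates the transition correctly when $z\to1$. The state below
it, however, is ordinary black-body radiation with positive pressure.

\medskip
\textbf{Fixed Number of Photons.} A fugacity different from $1$ is
appropriate when the photon number is conserved, so we also consider
the canonical ensemble. Take a periodic cube of side $L$, with two
modes for each $\mathbf k\in(2\pi/L)\mathbb Z^3$,
$0<|\mathbf k|<\kappa$. Their number is $M\simeq V\kappa^3/(3\pi^2)$.
Configurations with $\sum_kn_k=N$ have the weight $\prod_kw_{n_k}$,
taken at $\mu_k=|\mathbf k|/\kappa$. We call a mode \emph{saturated}
if $n_k\mu_k>x^2$; by (\ref{adm}), its energy is then within
$\kappa/x^2$ of $\kappa$. Let $K$ be the number of saturated modes,
and put
\[
N_0=N-N_c,\qquad \lambda=MN_0\,\rme^{-x}.
\]
\emph{Let the spectrum be admissible, and let $x\to\infty$ with
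$L\kappa\ge x^4$ and $N/N_c\to r\in(1,\infty)$. Then:}

1) \emph{The number of photons in saturated modes, divided by $N_0$,
tends to $1$ in probability.}

2) \emph{If $\lambda\to\lambda_0<\infty$, then}
\begin{equation}\label{bessel}
\mathrm{Prob}(K=j)\to\frac{\lambda_0^{\,j-1/2}}
{j!\,(j-1)!\;I_1(2\sqrt{\lambda_0})},\qquad j=1,2,\dots,
\end{equation}
\emph{which means $K=1$ when $\lambda_0=0$. Given $K=j$ and listing
the saturated modes in random order, their vectors $\mathbf k/\kappa$
become independent and uniform in the unit ball, and their shares of
the excess photons become uniform on the simplex.}

3) \emph{If $\lambda\to\infty$, then $K/\sqrt\lambda\to1$ in
probability.}

The proof is given in the Appendix. The critical photon number is that
of the ideal Bose gas, but the condensate does not form in the lowest
mode. It costs the same energy $\kappa$ in any mode, and most modes
have Planckian frequencies. There is a single condensate for
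$V\kappa^3\ll x^{3/2}\rme^{x/2}$, and in much larger volumes it breaks
into many. Statement 3) agrees with (\ref{mainn}), from which
$N_0\simeq M\phi/\delta$ and $K\simeq M\phi\simeq\sqrt\lambda$.

\section{Conclusion}

We have described the DSR photon gas of \cite{CGN} without the mean
field approximation. Its pressure is positive and analytic at every
temperature. For $T\ll\kappa$ the gas consists of Planck radiation and
of saturated modes, whose proportion is set by the single parameter
$s=z\rme^{-\kappa/T}/(1-z)$. This picture holds uniformly in the
fugacity and for all spectra obeying (\ref{adm}). It includes the
ordinary radiation laws, the transition at $T_*$ that replaces the MFA
threshold, and condensation into modes of Planckian frequency.

The results may be compared with those for additive energies. In the
most recent treatment of the Magueijo--Smolin photon gas of that kind
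\cite{Xiong}, the cutoff lowers the energy, by an amount that is
exponentially small at low temperature. According to (\ref{SB}),
$\kappa$-addition raises the energy, and does so already at first
order in $T/\kappa$. The two ways of introducing the Planck scale thus
differ in both the sign and the order of their leading effect.

Some ingredients are familiar from other settings. First-order
corrections to Planck's formula were computed for nonlinear
oscillators in \cite{Manko}, and the divergence of the partition
function for a bounded deformed spectrum was discussed in \cite{Lubo}.
Blank, Chleboun, Grosskinsky and Jatuviriyapornchai \cite{Blank}
proved that a small size-dependent tail in the weights of a lattice
gas produces either one condensate or many. Their expansion in the
number of perturbed sites is the analogue of the one in our Appendix.
Their theorems concern identical sites with fixed bulk weights, and do
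not cover photon modes, whose weights depend on the frequency and whose
occupation is unbounded in the infrared.

We have kept the assumptions of \cite{CGN} that different modes are
independent and are counted in the usual way. Our statements concern
equilibrium only. The time a mode needs to reach saturation depends on
its coupling to matter and is not addressed here.

\section*{Appendix: Derivations}

\textbf{Correction to the Stefan--Boltzmann Law.} For the spectrum
(\ref{MS}), put $d=\mu^2n(n-1)$, so that $0\le d-(t-E_n)\le t^3$. For
$t\le3$ and $j=0,1$, Taylor's formula bounds
$|f_j(E_n)-f_j(t)+df_j'(t)|$ by
\[
t^3|f_j'(t)|+\tfrac12t^4\max_{[t/4,t]}|f_j''|\le Cx^{-j-2}\rme^{-ny/5}.
\]
For $t>3$, both $f_j(t)$ and $d|f_j'(t)|$ obey the same final bound.
Hence (\ref{key}) holds with $f_j(t)-df_j'(t)$ in place of $f_j(t)$,
and $x^{-j-2}$ in place of $x^{-j-1}$. Let $s\le1$. We sum over $n$ as
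in step 1), using the factorial moments $k!\,\nb^k$ of the Bose
distribution:
\begin{align*}
Z&=B\,[1+G/x]+O(s+h/x^2),\qquad G=2y^2\nb^2,\\
xZ\langle E\rangle&=B\big[y\nb+\big(6y^3\nb^3+4y^3\nb^2-G\big)/x\big]
+O(xs+h/x^2).
\end{align*}
Since $Z\ge1$, $y\nb\le1$ and $BG\le Ch$, division gives
\[
\langle E\rangle=\mu\nb+\frac{4y^3\nb^2(1+\nb)-G}{x^2}+O(s+h/x^3).
\]
The numerator equals $G-y\,\partial_yG$. Integration by parts and
$\nb^2=\sum_{m\ge1}(m-1)z^m\rme^{-my}$ yield
\[
\int_0^\infty y^2(G-y\,\partial_yG)\,\rmd y
=8\int_0^\infty y^4\nb^2\rmd y=192\,[\Li_4(z)-\Li_5(z)].
\]
Thus
\[
\varepsilon=6\Li_4(z)\,x^{-4}+192\,[\Li_4(z)-\Li_5(z)]\,x^{-5}+O(s+x^{-6}).
\]
In the window stated for (\ref{SB}), $s\le x^{-6}$ and
$\Li_k(z)=\zeta(k)+O(x^{-2})$ for $k=4,5$. This proves (\ref{SB}).

\medskip
\textbf{Unsaturated Modes in the Canonical Ensemble.} Fix
$\eta\in(0,1/4)$. From now on the constants $C,\gamma>0$ may depend on
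$r$ and $\eta$, and all estimates hold for large $x$, uniformly in
$L\kappa\ge x^4$. Note that $N_0$ and $M/x^3$ are both of order
$N_c\ge\gamma x^9$.

Let $\mathbf P$ be the law under which the $n_k$ are independent and
take the values $0\le n_k\le x^2/\mu_k$ with probabilities
$w_{n_k}/Z'_k$, where $Z'_k\ge1$ is the normalization. Let $\mathbf E$
be its expectation. From (\ref{mvt}) for $t\le3$, and
$w_n\le\rme^{-3x/4}$ for $t>3$, we have
\[
0\le w_n-\rme^{-ny}\le Cx^{-1}\rme^{-ny/5}+\rme^{-3x/4}.
\]
Summation over $n\le x^3/y$ gives, for $i=0,1,2$,
\[
\sum_{n\le x^3/y}n^iw_n=\sum_{n\ge0}n^i\rme^{-ny}+O(x^{-1}y^{-i}h).
\]
Also $Z'_k\ge(1-\rme^{-x^3})/(1-\rme^{-y})\ge1/(2y)$. With $y=x\mu_k$
it follows that
\[
Z'_k=\frac1{1-\rme^{-y}}+O\Big(\frac hx\Big),\qquad
\mathbf En_k=\frac1{\rme^y-1}+O\Big(\frac h{xy}\Big),\qquad
\mathbf En_k^2\le\frac{Ch}{y}.
\]
The functions $1/(\rme^y-1)$ and $h/y$ are decreasing and integrable
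in three dimensions, and the lattice spacing $2\pi/(LT)$ in $y$ tends
to zero. Comparison with integrals therefore gives
\[
\sum_k\mathbf En_k=N_c\,[1+o(1)],\qquad \sum_k\mathbf En_k^2\le CN_c .
\]
For a set $\Lambda$ of modes, let $S_\Lambda=\sum_{k\notin\Lambda}n_k$,
and put $K_1=\lceil\rme^{-x/4}N_c\rceil$. By the Cauchy--Schwarz
inequality, $\mathbf ES_\Lambda=N_c[1+o(1)]$ uniformly for
$|\Lambda|\le K_1$.

We use two standard inequalities \cite{BLM}. If $S$ is a sum of
independent variables with values in $[0,b]$, whose second moments add
up to at most $v$, then
\[
\mathbf P(S\le\mathbf ES-u)\le\rme^{-u^2/2v},\qquad
\mathbf P(S\ge\mathbf ES+u)\le\rme^{-u^2/(2v+2bu/3)}.
\]
Here $v=CN_c$ and $b=x^2L\kappa/(2\pi)$, so that
$N_c/b\ge\gamma x^3$. Writing $m=N-S_\Lambda$, we obtain for
$|\Lambda|\le K_1$
\begin{equation}\label{tails}
\mathbf P\big(m>(1+\eta)N_0\big)\le\rme^{-\gamma N_c},\qquad
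\mathbf P\big(m<(1-\eta)N_0\big)\le\rme^{-\gamma x^3}.
\end{equation}

\medskip
\textbf{Counting the Condensates.} Let $Q_K$ be the total canonical
weight of configurations with $K$ saturated modes, divided by
$\prod_kZ'_k$. Then
\[
Q_K=\sum_{|\Lambda|=K}\ \prod_{k\in\Lambda}\frac1{Z'_k}\;
\mathbf E\Big[{\sum}'\prod_{k\in\Lambda}w_{n_k}\Big].
\]
The primed sum runs over the values $n_k>x^2/\mu_k$, $k\in\Lambda$,
that add up to $m$, and each of its factors satisfies
$\rme^{-x}\le w_{n_k}\le\rme^{-x+1/x}$. For $K\ge1$ we compare $Q_K$
with
\[
Q_K^0=M\rme^{-x}\frac{\lambda^{K-1}}{K!\,(K-1)!}.
\]

A positive integer $m$ has at most $m^{K-1}/(K-1)!$ compositions into
$K$ positive parts. Hence an event $\Omega$ on which
$m\le\theta N_0$ contributes to $Q_K$ at most
\begin{equation}\label{up}
\rme^{K/x}\,\theta^{K-1}\,Q_K^0\,\max_{|\Lambda|=K}\mathbf P(\Omega).
\end{equation}

For a lower bound, let $1\le K\le K_1$, and use only sets $\Lambda$ of
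modes with $\mu_k\ge x^{-1/2}$. There are $M[1-o(1)]$ such modes, and
they have $Z'_k=1+o(1)$ uniformly. Keep also only the event
$|m-N_0|\le\eta N_0$, whose probability tends to $1$ by (\ref{tails}).
At least $(m-Kx^3)^{K-1}/(K-1)!$ compositions have all parts larger
than $x^{5/2}$, and these are allowed. Since $K_1x^3=o(N_0)$ and
$K_1=o(M)$, the configurations we have kept contribute at least
\begin{equation}\label{down}
(1-2\eta)^KQ_K^0 .
\end{equation}
In particular, the total weight $Q=\sum_KQ_K$ is at least
$M\rme^{-x}/2$.

Four kinds of configurations have weight $o(Q)$. We use here that
$\sqrt\lambda\le Cx^{3/2}\rme^{-x/2}N_c$, which is both $o(K_1)$ and
$o(N_c)$.

a) For $K=0$ we need $m=0$, so $Q_0\le\rme^{-\gamma x^3}$ by
(\ref{tails}).

b) For $K>K_1$, (\ref{up}) with $\theta=N/N_0$ bounds the total weight
by $CM\rme^{-x}\sum_{j\ge K_1}(C\lambda/j^2)^j=o(Q)$.

c) For $1\le K\le K_1$ and $m>(1+\eta)N_0$, the same $\theta$ and
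(\ref{tails}) give at most
$CM\rme^{-x}\exp(C\sqrt\lambda-\gamma N_c)=o(Q)$.

d) For $1\le K\le K_1$ and $m<(1-\eta)N_0$, take $\theta=1-\eta$ in
(\ref{up}) and compare with (\ref{down}), used with $\eta/4$ in place
of $\eta$. As $\rme^{1/x}(1-\eta)\le1-\eta/2$, the weight is at most
$2\rme^{-\gamma x^3}Q$.

Since $\eta$ is arbitrary, statement 1) follows. By (\ref{up}) and
(\ref{down}), the remaining weight $\tilde Q_K$ satisfies
\begin{equation}\label{sand}
(1-2\eta)^K\le\tilde Q_K/Q_K^0\le(1+2\eta)^K,\qquad1\le K\le K_1 .
\end{equation}

Suppose that $\lambda\to\lambda_0<\infty$. We let $x\to\infty$ and
then $\eta\to0$ in (\ref{sand}), and use
$\sum_{j\ge1}\lambda^{j-1}/[j!(j-1)!]=I_1(2\sqrt\lambda)/\sqrt\lambda$.
This gives (\ref{bessel}). For fixed $K=j$, the configurations kept in
(\ref{down}) carry all but a fraction $O(j\eta)+o(1)$ of the weight.
Among them, the sets $\Lambda$ have equal weights up to a factor
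$1+O(j\eta)+o(1)$. Given $\Lambda$ and $m$, the allowed compositions
have equal weights up to $1+o(1)$, and they form a fraction $1-o(1)$
of all compositions of $m$. The two uniform laws in statement 2)
follow.

Finally, let $\lambda\to\infty$ and $K=u\sqrt\lambda$. By Stirling's
formula,
\[
\ln\frac{Q_K^0}{M\rme^{-x}}=2\sqrt\lambda\;u(1-\ln u)+O(\ln\lambda+\ln K).
\]
The function $u(1-\ln u)$ has a strict maximum at $u=1$, and tends to
$-\infty$ faster than linearly as $u\to\infty$. The factors in
(\ref{sand}) change the exponent by at most $4\eta u\sqrt\lambda$.
Given $\sigma>0$, we can therefore choose $\eta$ so small that all
terms with $|u-1|>\sigma$ together are exponentially smaller than the
term $K=\lfloor\sqrt\lambda\rfloor$. This proves statement 3).

\end{document}
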